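\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\code}[1]{\langle #1 \rangle}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short route to undecidability for free hypergraph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{free hypergraph C*-algebra, undecidability, residual finite-dimensionality, tracial state, linear system, counter machine}
\subjclass[2020]{Primary: 46L99, 03D80; Secondary: 81P13, 20F10.}

\begin{abstract}
The free hypergraph C*-algebra $C^*(H)$ of a finite hypergraph $H$ has a generating projection for each vertex and a partition of unity relation for each edge. Using Slofstra's embedding theorem, Fritz showed that no algorithm decides whether $C^*(H)$ is zero, whether it is residually finite-dimensional, whether it is nonzero without having finite-dimensional representations, or whether it has a tracial state.

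We prove all four statements by one explicit reduction from the halting problem for counter machines. The argument needs no embedding theorem, no group with unsolvable word problem, no nonlocal games and no semidefinite programming. Its main point is that group relations only have to be enforced modulo the centre, and that a telescoping product is enough for this.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{magic square} of Mermin and Peres~\cite{mermin,peres} asks for nine self-adjoint unitaries
\begin{equation}
\label{square}
\begin{matrix}
	x & x' & m_1 \\
	y' & y & m_2 \\
	m_3 & m_4 & m_5
\end{matrix}
\end{equation}
such that each row and each of the first two columns has product $1$, while the last column has product $-1$. These equations force $xy = -yx$, so they cannot be solved in numbers, but they can be solved in $4 \times 4$ matrices. In terms of spectral projections, they say that certain projections add up to $1$. Conditions of this kind can be recorded as the edges of a hypergraph $H$, and their universal solution is the \emph{free hypergraph C*-algebra} $C^*(H)$ of~\cite{afls,curious}.

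The main result of Fritz~\cite[Theorems~3.4--3.6]{curious} is that three properties of $C^*(H)$ are undecidable: being residually finite-dimensional, being nonzero without having a finite-dimensional representation, and having a tracial state. This extends his earlier theorem that $C^*(H) = 0$ is undecidable~\cite{quantum_logic}. The proofs start from the Novikov--Boone theorem on the word problem and pass through Slofstra's theorem that every finitely presented group embeds into the solution group of a linear system~\cite{embedding}, which rests on a long analysis of planar pictures. On top of this, they use an algorithm for computing norms in residually finite-dimensional C*-algebras~\cite{norm} and the connection between traces and synchronous games~\cite{games,sync_bcs}.

There are shorter substitutes for the embedding theorem. Slofstra~\cite{not_closed} encodes a restricted class of presentations by means of a gadget for conjugacy relations, and then gets undecidability from Kharlampovich's solvable group with unsolvable word problem. Xu~\cite[Section~5]{xu} treats arbitrary word equations: a commuting second set of variables reduces them to conjugacy relations, and these are reduced in turn to Slofstra's gadget. Both constructions enforce group relations exactly, and both leave the source of undecidability to be supplied separately.

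In this paper, we go directly from a Turing machine $T$ to a hypergraph $H_T$. If $T$ halts, then $C^*(H_T) = 0$; otherwise $C^*(H_T)$ has a tracial state but no finite-dimensional representation (Theorem~\ref{main}). All four undecidability results follow at once (Corollary~\ref{undecidable}), and so does independence from ZFC (Corollary~\ref{zfc}). Two observations keep the proof short. First, a single cycle of equations makes a given word \emph{central}, and this cycle has an explicit solution (Proposition~\ref{central}). Since we store information in commutators, which do not notice central factors, there is no need to make the word trivial, and the conjugacy gadgets disappear. Second, we never have to understand the group that our relations present. It suffices to exhibit one model of them, and permutations of $\Z$ provide one (Proposition~\ref{graph}).

Several ingredients are borrowed. Arranging equations in a cycle around a relator goes back to Slofstra's wagon wheel~\cite{embedding}. Doubling a representation and swapping the two copies is a device from~\cite{not_closed}, and commuting auxiliary variables also occur in~\cite{xu}. The simulation of counter machines by affine maps on residue classes is due to Minsky and Conway~\cite{minsky,conway}. The relations that we attach to these maps are adapted from the proof of the Novikov--Boone theorem by Aanderaa and Cohen~\cite{modular}; see also~\cite{lafont}. Using permutations in place of normal forms in such a proof is an idea of McKenzie and Thompson~\cite{mckenzie}.

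\subsubsection*{Conventions} C*-algebras and $*$-homomorphisms are unital, the zero algebra is allowed, and representations are on nonzero Hilbert spaces. A C*-algebra is \emph{residually finite-dimensional} if its finite-dimensional representations separate its points. As in~\cite{curious}, this includes the zero algebra, but see Remark~\ref{nonzero}. A \emph{symmetry} is a self-adjoint unitary, and an \emph{involution} is a group element $g$ with $g^2 = 1$, possibly $g = 1$. We write $[g,h] = ghg^{-1}h^{-1}$.

\subsubsection*{Caveat} We do not reprove the embedding theorem, and we make no claims about approximate representations, which are a main concern of~\cite{not_closed,xu}. The descriptions of free hypergraph C*-algebras by colimits and by games in~\cite[Section~2]{curious} are neither used nor revisited.

\section{Three constructions of free hypergraph C*-algebras}

A \emph{hypergraph} $H$ is a finite set of vertices together with a family of subsets, called edges, which cover it.

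\begin{defn}
The \emph{free hypergraph C*-algebra} $C^*(H)$ is the universal C*-algebra generated by projections $p_v$, one for each vertex $v$, subject to $\sum_{v \in e} p_v = 1$ for each edge $e$.
\end{defn}

Recall that projections with sum $1$ in a C*-algebra are pairwise orthogonal.

\subsection{Hypergraphs via linear systems}

By a \emph{linear system} we mean a finite set of variables together with finitely many equations of the form $\xi\eta\zeta = \pm 1$. A \emph{solution} in a C*-algebra assigns a symmetry to each variable so that all equations hold. The three symmetries in an equation then commute, because $\xi\eta = \pm\zeta$ is self-adjoint. Conversely, a product of two commuting symmetries is a symmetry. We can therefore \emph{require $\xi$ and $\eta$ to commute} by adding a new variable $\zeta$ and the equation $\xi\eta\zeta = 1$.

The following translation is essentially the one in~\cite{quantum_logic}.

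\begin{lem}
\label{linear}
From a linear system one can compute a hypergraph $H$ such that, for every C*-algebra $A$, the system has a solution in $A$ if and only if there is a $*$-homomorphism $C^*(H) \to A$.
\end{lem}

\begin{proof}
For each variable $\xi$, take two vertices $(\xi,1)$ and $(\xi,-1)$, forming an edge. For each equation $\xi_1\xi_2\xi_3 = \varepsilon$, take four new vertices, labelled by the $\alpha \in \{\pm 1\}^3$ with $\alpha_1\alpha_2\alpha_3 = \varepsilon$, and the six edges
\[
	\{ (\xi_i, -\delta) \} \cup \{ \alpha \mid \alpha_i = \delta \}, \qquad i = 1,2,3, \quad \delta = \pm 1.
\]
These edges say that $p_{(\xi_i,\delta)} = \sum_{\alpha_i = \delta} p_\alpha$. Summing over $\delta$ shows that the four $p_\alpha$ add up to $1$, so they are orthogonal. The three symmetries $p_{(\xi_i,1)} - p_{(\xi_i,-1)} = \sum_\alpha \alpha_i p_\alpha$ thus have product $\varepsilon$. This gives a solution in $C^*(H)$, and hence in every $A$ to which $C^*(H)$ maps.

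Conversely, given a solution in $A$, send $p_{(\xi,\delta)}$ to $(1 + \delta\xi)/2$ and $p_\alpha$ to the joint spectral projection $\prod_i (1 + \alpha_i \xi_i)/2$. The edge relations hold because the joint spectral projections with $\alpha_1\alpha_2\alpha_3 \neq \varepsilon$ vanish.
\end{proof}

\subsection{Hypergraphs via group relations}

The next statement takes the place of the embedding theorem. Note that the words are only central in the first part, while they are trivial in the second.

\begin{prop}
\label{central}
Let $S$ be a finite set of letters, three of which are $x$, $y$ and $z$, and let $R$ be a finite set of nonempty words in these letters. Then one can compute a hypergraph $H$ with the following properties.
\begin{enumerate}
\item\label{sound} There are symmetries in $C^*(H)$, indexed by $S$, such that $xy = -yx$ and $xz = zx$, and every word in $R$ is central in the group that they generate.
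\item\label{complete} Suppose that some group $G$ contains a central involution $J \neq 1$ and involutions indexed by $S$ such that $xy = Jyx$ and $xz = zx$, and every word in $R$ equals $1$. Then $C^*(H)$ has a tracial state.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma~\ref{linear} to the following system. Start with the letters as variables, and require $x$ and $z$ to commute. Add the magic square~\eqref{square}, whose entries other than $x$ and $y$ are new variables. Finally, for each word $g_1 \cdots g_n$ in $R$, add new variables $h_i, k_i, \sigma_i$ for $i = 1,\ldots,n$, require each $h_i$ to commute with every letter, and impose
\begin{equation}
\label{cycle}
	g_i h_i k_i = 1, \qquad \sigma_{i-1} \sigma_i k_i = 1 \qquad (i = 1,\ldots,n),
\end{equation}
where $\sigma_0$ stands for $\sigma_n$.

(\ref{sound}) Take a solution in $C^*(H)$. The first two rows and columns of the square give $m_1 = x'x$, $m_2 = yy'$, $m_3 = xy'$ and $m_4 = x'y$. The last row and column give $m_4 m_3 = m_5 = -m_1 m_2$. Thus $x'yxy' = -x'xyy'$, which means that $xy = -yx$.

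By~\eqref{cycle}, we have $g_i h_i = \sigma_{i-1}\sigma_i$. Multiplying these equations in order, and moving the $h_i$ past the letters, we get
\[
	(g_1 \cdots g_n)(h_1 \cdots h_n) = \sigma_0 \sigma_n = 1.
\]
Hence $g_1 \cdots g_n = h_n \cdots h_1$, and this commutes with every letter.

(\ref{complete}) Consider the group
\[
	K := \big( (G \times G) / \langle (J,J) \rangle \big) \rtimes \langle \sigma \rangle,
\]
where $\sigma$ has order two and swaps the factors. The element $(J,1) = (1,J)$ is a nontrivial central involution of $K$, which we again call $J$. We first solve the system by involutions in $K$, with $J$ in the role of $-1$.

Assign $(g,1)$ to each letter $g$, and fill in the square as
\[
\begin{matrix}
	(x,1) & (1,x) & (x,x) \\
	(1,y) & (y,1) & (y,y) \\
	(x,y) & (y,x) & (xy,yx).
\end{matrix}
\]
The last entry squares to $(J,J) = 1$, so all entries are involutions. In each row and column, the third entry is the product of the first two, except for a factor of $J$ in the last column. For a word $g_1 \cdots g_n$ in $R$, let $w_i := g_1 \cdots g_i \in G$, so that $w_0 = w_n = 1$, and put
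\[
	\sigma_i := (w_i^{-1}, w_i)\,\sigma, \qquad h_i := (1, w_{i-1} g_i w_{i-1}^{-1}), \qquad k_i := (g_i, w_{i-1} g_i w_{i-1}^{-1}).
\]
These are involutions, and $\sigma_0 = \sigma_n$. They satisfy~\eqref{cycle}, since
\[
	\sigma_{i-1}\sigma_i = (w_{i-1}^{-1} w_i, \, w_{i-1} w_i^{-1}) = k_i = (g_i,1)\, h_i.
\]
Moreover, $h_i$ commutes with every $(g,1)$, and $(x,1)$ commutes with $(z,1)$. The variables that encode these commutation requirements are assigned the corresponding products.

As in~\cite{solgroup}, we now pass to the regular representation. Let $\tau$ be the canonical trace on the reduced C*-algebra $C^*_r(K)$ of the discrete group $K$. The projection $P := (1 - J)/2$ is central, with $\tau(P) = 1/2$ and $PJ = -P$. Multiplying our involutions by $P$ gives a solution in $A := P\,C^*_r(K)$, and hence a $*$-homomorphism $C^*(H) \to A$. Composing it with $2\tau$ gives a tracial state.
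\end{proof}

\subsection{Hypergraphs via arithmetic progressions}

\begin{defn}
A \emph{rule} is an expression $an + b \leftrightarrow cn + d$ with $a,b,c,d \in \Z$ and $a,c \geq 1$, such that the progressions $a\Z + b$ and $c\Z + d$ are disjoint. An \emph{affine graph} is a graph on the vertex set $\Z$ given by finitely many rules, each of which joins $an+b$ to $cn+d$ for every $n \in \Z$.
\end{defn}

\begin{prop}
\label{graph}
From the rules of an affine graph $\Gamma$ one can compute a hypergraph $H(\Gamma)$ with the following properties.
\begin{enumerate}
\item\label{propagate} $C^*(H(\Gamma))$ contains symmetries $x,y$ and a unitary $s$ such that $s^n y s^{-n}$ anticommutes with $x$ whenever $n$ is connected to $0$, and commutes with $x$ whenever $n$ is connected to $1$. In particular, if $0$ is connected to $1$, then $C^*(H(\Gamma)) = 0$.
\item\label{model} If $0$ is not connected to $1$, then $C^*(H(\Gamma))$ has a tracial state.
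\end{enumerate}
\end{prop}

\begin{proof}
We apply Proposition~\ref{central}. The letters are $x,y,z,s',s''$, together with three letters $t,u',u''$ for each rule; we leave their dependence on the rule out of the notation. The inverse of a word is its reverse, and a relation $w = w'$ stands for the word $w (w')^{-1}$. With the abbreviations
\[
	s := s's'', \qquad u := u'u'', \qquad v := tut, \qquad y_n := s^n y s^{-n},
\]
the set $R$ consists of $z = y_1$ and, for each rule $an+b \leftrightarrow cn+d$, the six relations
\begin{align}
	u s^a & = s^a u, & u y_b u^{-1} & = y_{a+b}, \label{relu} \\
	v s^c & = s^c v, & v y_d v^{-1} & = y_{c+d}, \label{relv} \\
	t x t & = x, & t y_b t & = y_d. \label{relt}
\end{align}

(\ref{propagate}) Let $U$ be the group generated by the symmetries of Proposition~\ref{central}(\ref{sound}). All our relations hold in the quotient of $U$ by its centre, and we first compute there. Conjugating the second relation in~\eqref{relu} by $s^{an}$, and using the first, gives $u y_{an+b} u^{-1} = y_{a(n+1)+b}$. Hence $y_{an+b} = u^n y_b u^{-n}$ for all $n \in \Z$. Likewise, \eqref{relv} gives $y_{cn+d} = v^n y_d v^{-n}$. Since $v = tut$, it follows from~\eqref{relt} that
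\[
	t y_{an+b} t = y_{cn+d}.
\]
A commutator does not change when its arguments are multiplied by central elements. So in $U$ itself, we have
\[
	t \, [x, y_{an+b}] \, t = [txt, \, t y_{an+b} t] = [x, y_{cn+d}].
\]
Thus $[x,y_i]$ and $[x,y_j]$ are conjugate whenever $i$ and $j$ are connected. The claim follows because $[x,y_0] = -1$ and $[x,y_1] = [x,z] = 1$ are scalars. If $0$ is connected to $1$, then we obtain $-1 = 1$, and the algebra is zero.

(\ref{model}) Let $C \subseteq \Z$ be the component of $0$. Take a complex vector space with basis vectors $e_B$ indexed by all subsets $B \subseteq \Z$. Let $G$ be its group of invertible linear maps, and let $J := -\mathrm{id}$. Define involutions in $G$ by
\[
	x e_B := e_{B \triangle C}, \qquad y_n e_B := \begin{cases} -e_B & \text{if } n \in B, \\ e_B & \text{if } n \notin B, \end{cases}
\]
where $\triangle$ is the symmetric difference. Then $x$ anticommutes with $y_n$ for $n \in C$ and commutes with $y_n$ otherwise. Since $1 \notin C$, the elements $y := y_0$ and $z := y_1$ satisfy $xy = Jyx$ and $xz = zx$.

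We regard each permutation $\pi$ of $\Z$ as an element of $G$ via $\pi e_B := e_{\pi(B)}$. Then $\pi y_n \pi^{-1} = y_{\pi(n)}$, and $\pi$ commutes with $x$ if $\pi(C) = C$. The remaining letters are assigned the involutions
\begin{align*}
	s' & : n \mapsto 1 - n, & u' & : an + b \mapsto a(1-n) + b, & t & : an + b \leftrightarrow cn + d, \\
	s'' & : n \mapsto -n, & u'' & : an + b \mapsto -an + b,
\end{align*}
each of which fixes all integers not mentioned. Here $t$ is well defined because the two progressions are disjoint; such permutations are studied in~\cite{kohl}.

Now $s$ is the shift $n \mapsto n+1$, so the word $s^n y s^{-n}$ does evaluate to the map $y_n$. The permutation $u$ adds $a$ on $a\Z + b$ and fixes everything else, which gives~\eqref{relu}. Similarly, $v$ adds $c$ on $c\Z + d$ and fixes everything else, which gives~\eqref{relv}. Finally, $t(b) = d$, and $t(C) = C$ because $t$ moves integers only along edges of $\Gamma$. This gives~\eqref{relt}, so Proposition~\ref{central}(\ref{complete}) applies.
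\end{proof}

\section{Undecidability and independence}

It remains to choose two affine graphs. One simulates a given machine, and the other rules out finite-dimensional representations.

\subsection{Counter machines}

A \emph{counter machine} has finitely many counters, each holding a nonnegative integer, and states $0,\ldots,m-1$ with $m \geq 2$. It starts in state $0$ with all counters zero, and halts on reaching state $1$. Every state $q \neq 1$ carries one instruction, which refers to one counter. It is either ``increment and go to $q'$'', or ``if the counter is nonzero, decrement and go to $q'$, and otherwise go to $q''$''.

We use Minsky's classical simulation theorem~\cite[Chapters~11 and~14]{minsky}: from a Turing machine $T$ one can compute a counter machine which halts if and only if $T$ halts. Here and below, Turing machines start on the blank tape. The next lemma is the standard arithmetic form of this fact~\cite{conway}.

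\begin{lem}
\label{machine}
From a Turing machine $T$ one can compute an affine graph $\Gamma_T$ in which $0$ is connected to $1$ if and only if $T$ halts.
\end{lem}

\begin{proof}
Pass to a counter machine. By appending loops, we can assume that it empties all counters before halting. We can also assume that $q', q'' \neq q$ in every instruction: route any jump from $q$ to itself through two new states which increment and then decrement a counter.

Label the counters by distinct primes $p$, and represent their contents $(c_p)$ by $N := \prod_p p^{c_p}$. The map $\code{q,N} := m(N-1) + q$ is a bijection $\{0,\ldots,m-1\} \times \Z \to \Z$, under which the initial configuration becomes $0$ and the halting configuration becomes $1$. For an instruction in state $q$ which increments counter $p$, take the rule
\[
	\code{q,n} \leftrightarrow \code{q',pn},
\]
and for one which tests and decrements counter $p$, take the rules
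\[
	\code{q,pn} \leftrightarrow \code{q',n}, \qquad \code{q,pn+r} \leftrightarrow \code{q'',pn+r} \quad (0 < r < p).
\]
The two sides of each rule differ modulo $m$, so their progressions are disjoint.

Read from left to right, these rules define a partial function $f$ on $\Z$ which is undefined at $1$ and performs one step of the machine on every non-halting configuration. Let $D$ be the set of integers sent to $1$ by some iterate $f^k$ with $k \geq 0$. All of them are connected to $1$. If $f(i) = j$, then $i \neq 1$, and so $i \in D$ if and only if $j \in D$. Hence $D$ is exactly the component of $1$. And $0 \in D$ says that the machine halts.
\end{proof}

\subsection{Excluding finite-dimensional representations}

Let $\Gamma_\infty$ be the affine graph with the three rules
\[
	2n \leftrightarrow 2n - 1, \qquad 4n - 1 \leftrightarrow 2n, \qquad 4n + 1 \leftrightarrow 4n - 2.
\]
Each of them pairs an even with an odd progression.

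\begin{lem}
\label{infinite}
$C^*(H(\Gamma_\infty))$ has a tracial state but no finite-dimensional representation.
\end{lem}

\begin{proof}
The integers $0$ and $-1$ occur only in the first two rules, and only for $n = 0$. So $\{0,-1\}$ is a component, and Proposition~\ref{graph}(\ref{model}) gives a tracial state.

Taking $n \geq 1$ in the three rules joins every integer greater than $1$ to a smaller positive integer. All positive integers are therefore connected to $1$. By Proposition~\ref{graph}(\ref{propagate}), the symmetry $x$ anticommutes with $y$ but commutes with $s^n y s^{-n}$ for all $n \geq 1$. In a finite-dimensional representation, compactness of the unitary group would give a sequence of positive powers of $s$ converging to $1$. In the limit, $x$ would commute with $y$, a contradiction.
\end{proof}

\subsection{The four undecidable properties}

\begin{thm}
\label{main}
From a Turing machine $T$ one can compute a hypergraph $H_T$ such that:
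\begin{enumerate}
\item if $T$ halts, then $C^*(H_T) = 0$;
\item if $T$ does not halt, then $C^*(H_T)$ has a tracial state but no finite-dimensional representation.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H_T$ be the disjoint union of $H(\Gamma_T)$ and $H(\Gamma_\infty)$, and write $A_T$ and $A_\infty$ for the C*-algebras of these two hypergraphs. The universal properties give $*$-homomorphisms
\[
	A_T \to C^*(H_T), \qquad A_\infty \to C^*(H_T), \qquad C^*(H_T) \to A_T \otimes_{\min} A_\infty.
\]
If $T$ halts, then $A_T = 0$ by Lemma~\ref{machine} and Proposition~\ref{graph}, and the first map shows that $C^*(H_T) = 0$. Otherwise, the same results give a tracial state on $A_T$. Its tensor product with the tracial state from Lemma~\ref{infinite} pulls back along the third map. By the second map and Lemma~\ref{infinite}, there is no finite-dimensional representation.
\end{proof}

This recovers Theorems~3.1, 3.4, 3.5 and~3.6 of~\cite{curious}.

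\begin{cor}
\label{undecidable}
For each of the following properties, no algorithm decides whether a given hypergraph $H$ has it:
\begin{enumerate}
\item\label{pzero} $C^*(H) = 0$;
\item\label{prfd} $C^*(H)$ is residually finite-dimensional;
\item\label{pinf} $C^*(H)$ is nonzero and has no finite-dimensional representation;
\item\label{ptrace} $C^*(H)$ has a tracial state.
\end{enumerate}
Moreover, $H(\Gamma_\infty)$ is an explicit hypergraph with property~\textup{(\ref{pinf})}.
\end{cor}

\begin{proof}
An algebra with a tracial state is nonzero, and a nonzero residually finite-dimensional algebra has a finite-dimensional representation. So for $H = H_T$, each of (\ref{pzero}) and (\ref{prfd}) holds exactly when $T$ halts, and each of (\ref{pinf}) and (\ref{ptrace}) holds exactly when it does not. The last claim follows from Lemma~\ref{infinite}.
\end{proof}

\subsection{Independence from formal systems}

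The independence results of~\cite[Corollary~3.7]{curious} follow as well, with one hypergraph serving for all four properties. We make explicit the assumption, implicit there, that the formal system can verify the reduction.

\begin{cor}
\label{zfc}
Let $F$ be a consistent, recursively axiomatizable theory which contains elementary arithmetic and in which the preceding arguments can be formalized, for example ZFC if it is consistent. Then there is a hypergraph $H$ for which $F$ neither proves nor refutes any of the four properties in Corollary~\ref{undecidable}.
\end{cor}

\begin{proof}
By the G\"odel--Rosser theorem~\cite{rosser}, there is a $\Pi_1$ sentence $\rho$ of arithmetic which $F$ neither proves nor refutes. Let $T$ be the machine that searches for a counterexample to $\rho$. Provably in $F$, each of the four properties of $H_T$ is equivalent to $\rho$ or to its negation.
\end{proof}

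\subsection{Final remarks}

\begin{rem}
\label{nonzero}
The undecidability of residual finite-dimensionality does not depend on the convention for the zero algebra. Add one new vertex to $H_T$ and put it into every edge. Its projection is orthogonal to all other generators, so the resulting algebra is $\C \oplus C^*(H_T)$. This is $\C$ if $T$ halts, and otherwise it is not residually finite-dimensional. In particular, commutativity is undecidable too, as anticipated in~\cite{curious}. Van Dobben de Bruyn and Slofstra have already proved this for the narrower class of quantum automorphism groups of graphs~\cite{adian_rabin}, using the embedding theorem.
\end{rem}

\begin{rem}
The hypergraph $H_T$ comes from a linear system via Lemma~\ref{linear}. So we have also reproved Slofstra's theorem that solvability of linear systems by Hilbert space operators is undecidable~\cite{embedding}. Likewise, Lemma~\ref{infinite} reproves his result that some linear systems can be solved only in infinite dimensions.
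\end{rem}

\end{document}
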